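\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand\RRR{\mathbb{R}}
\newcommand\ZZZ{\mathbb{Z}}
\newcommand\id{\mathrm{id}}
\newcommand\Int{\operatorname{Int}}
\newcommand\dv{\operatorname{div}}
\newcommand\Diff{\mathcal{D}}
\newcommand\DiffId{\Diff_{\id}}
\newcommand\Stabf{\mathcal{S}(f)}
\newcommand\StabIdf{\mathcal{S}_{\id}(f)}
\newcommand\StabAf{\mathcal{S}'(f)}
\newcommand\Orbf{\mathcal{O}(f)}
\newcommand\Orbff{\mathcal{O}_f(f)}
\newcommand\XX{\mathcal{X}}
\newcommand\CC{\mathcal{C}}
\newcommand\eps{\varepsilon}
\newcommand\RP{\RRR\mathrm{P}^2}
\newcommand\AxBd{\textup{\textsf{(Bd)}}}
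\newcommand\AxFibr{\textup{\textsf{(Fibr)}}}

\begin{document}

\title[Functions and flows with arbitrary singularities]
{Functions on surfaces and flows\\ with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a smooth map of a compact connected surface $M$ to the line or the circle, and let $\Stabf$ be the group of diffeomorphisms of $M$ preserving $f$.
The homotopy type of the identity path component of $\Stabf$ has been known only when the singularities of $f$ are of several special kinds.
We determine its weak homotopy type for every non-constant $f$ that is regular and locally constant along $\partial M$, with no assumption on the critical set.
It is that of a circle if $f$ is invariant under an effective circle action, and that of a point otherwise.
The same alternative is proved for the group of orbit preserving diffeomorphisms of an arbitrary smooth flow on a compact manifold of any dimension.
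We give applications to the higher homotopy groups of the orbit of $f$ and to the realization of finite subgroups of $\pi_0\Stabf$.
The proofs rest on a regularity theorem: the flux of an isotopy along a one-dimensional foliation extends smoothly over any singular set.
\end{abstract}

\maketitle

\section{Introduction}
Denote by $P$ the real line or the circle, and let $M$ be a compact connected surface.
The diffeomorphism group $\Diff(M)$ acts on $C^\infty(M,P)$ by composition, so each smooth map $f:M\to P$ has a stabilizer and an orbit,
$$
\Stabf=\{h\in\Diff(M)\mid f\circ h=f\},\qquad
\Orbf=\{f\circ h\mid h\in\Diff(M)\}.
$$
Smooth means $C^\infty$, and all these spaces carry the $C^\infty$ topology.
We write $G_{\id}$ for the identity path component of a group $G$, $\Orbff$ for the path component of $f$ in $\Orbf$, and $\Sigma_f$ for the critical set of $f$.
We also put $\StabAf=\Stabf\cap\DiffId(M)$.
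Two standard conditions will be used.
\begin{enumerate}
\item[\AxBd] \emph{$f$ is locally constant on $\partial M$, and $\Sigma_f\cap\partial M=\varnothing$.}
\item[\AxFibr] \emph{The map $\Diff(M)\to\Orbf$, $h\mapsto f\circ h^{-1}$, is a Serre fibration.}
\end{enumerate}
The first one is vacuous for closed surfaces.

The homotopy types of $\StabIdf$ and $\Orbff$ were first studied by S.~Maksymenko \cite{M06}, for Morse maps.
The class of permitted singularities has since been enlarged several times.

\begin{theorem}\label{th:known}{\rm\cite{M06,M08,M11,Fe}.}
Suppose $f$ satisfies \AxBd\ and one of the following conditions:
\begin{enumerate}
\item[\rm(a)] near each critical point $f$ is smoothly equivalent to a homogeneous polynomial without multiple factors;
\item[\rm(b)] $M$ is orientable, and apart from such points $f$ has only critical circles, along which it is locally equivalent to $\pm y^k$.
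\end{enumerate}
Then $\StabIdf$ is either contractible or homotopy equivalent to a circle.
\end{theorem}

An axiomatic version of (a) is given in \cite{M08}, see also \cite[Th.~1.3]{M10}.
This result is the basis of the theory.
It yields the higher homotopy groups of orbits, and it leaves $\pi_0\StabAf$ as the only unknown.
For $\chi(M)<0$ the computation of that group was reduced in \cite{M10} to disks, cylinders and M\"obius bands.
For maps as in (a) it has now been carried out on most surfaces, see \cite{M20,Ku,KM} and the survey \cite{M21}.

There is a parallel problem in every dimension: to describe the group $\Diff(F)$ of diffeomorphisms that map each orbit of a vector field $F$ onto itself.
The conclusion of Theorem~\ref{th:known} was obtained for $\DiffId(F)$ in \cite{M03,M11} under three restrictions.
The zeros of $F$ must be built from linear fields and reduced Hamiltonian fields of homogeneous polynomials, non-periodic regular orbits must be non-recurrent, and the return maps of periodic orbits must satisfy a further condition.

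In these works a diffeomorphism is written as $h(x)=\mathbf{F}(x,\alpha(x))$, where $\mathbf{F}$ is a flow, and the \emph{shift function} $\alpha$ is then contracted linearly.
A priori $\alpha$ is defined only at regular points.
The hypotheses on singularities, such as admissibility of saddles in \cite[Def.~1.5]{M10}, ensure that it extends smoothly.
In general it does not: for $F=(x^2+y^2)(x\partial_y-y\partial_x)$ the rotation through the angle $\theta$ has shift function $\theta/(x^2+y^2)$.

Our purpose is to remove all hypotheses on singularities from both problems.

\subsection{Main results}
Circle actions are always assumed smooth, and an effective one is regarded as a subgroup of $\Diff(M)$.

\begin{theorem}\label{th:main}
Let $f:M\to P$ be any non-constant smooth map satisfying \AxBd.
If $f$ is invariant under an effective circle action, then the inclusion $S^1\subset\StabIdf$ is a weak homotopy equivalence.
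Otherwise $\StabIdf$ is weakly contractible.
\end{theorem}

The map $f$ may be flat at its critical points, may have infinitely many critical values, and may be constant on open sets.
The surface may be non-orientable.
The second alternative holds, for instance, whenever $\chi(M)<0$ or $f$ has an isolated critical point which is not a local extremum.

\begin{theorem}\label{th:flows}
Let $F$ be any smooth vector field on a compact connected manifold, tangent to the boundary.
If the orbits of $F$ are exactly the orbits of an effective circle action, then the inclusion $S^1\subset\DiffId(F)$ is a weak homotopy equivalence.
Otherwise $\DiffId(F)$ is weakly contractible.
\end{theorem}

The word ``weak'' cannot be omitted from either theorem, even for a function on the disk with a single critical point (Example~\ref{ex:wild}).
For flows, and for maps with nowhere dense $\Sigma_f$, we show that it can be omitted exactly when the group in question is locally path connected.
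In these cases we also parametrize the group by an explicit convex set of vector fields (Theorem~\ref{th:dense}).

Let us deduce the consequence for orbits.

\begin{theorem}\label{th:orbits}
Let $f$ be as in Theorem~\ref{th:main}.
Then
$$\pi_k(\Diff(M),\Stabf)\cong\pi_kM\qquad\text{for } k\geq3.$$
The group $\pi_2(\Diff(M),\Stabf)$ is $\ZZZ$ if $M$ is $S^2$ or $\RP$ and $f$ is invariant under an effective circle action, and it is trivial in all other cases.
If $f$ satisfies \AxFibr, these are the homotopy groups of $\Orbff$.
\end{theorem}
\begin{proof}
The group $\DiffId(M)$ is homotopy equivalent to $SO(3)$ for $M=S^2,\RP$, and to a point, a circle or a torus otherwise \cite{Sm,EE,ES,Gr}.
By Theorem~\ref{th:main}, the exact sequence of the pair gives the first statement and identifies $\pi_2(\Diff(M),\Stabf)$ with the kernel of $\pi_1\Stabf\to\pi_1\Diff(M)$.
It remains to find this kernel in the presence of a circle action, when $\pi_1\Stabf=\ZZZ$.

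For $S^2$ and $\RP$ the target is finite, so the kernel is infinite cyclic.
If $\partial M\neq\varnothing$, the action rotates a boundary circle, so the kernel is trivial.
In the remaining cases $\chi(M)\leq0$.
Fixed points of the action have index $1$, so there are none.
Hence no orbit bounds a disk, a free orbit has infinite order in $\pi_1M$, and the kernel is again trivial.
\end{proof}

If $\chi(M)<0$, then $\pi_1(\Diff(M),\Stabf)=\pi_0\StabAf$.
We do not compute this group.
In our generality $\pi_0\StabAf$ can be uncountable, see Example~\ref{ex:wild}.
However, its finite subgroups are controlled by the following analogue of the Nielsen realization theorem.

\begin{theorem}\label{th:nielsen}
Suppose $f$ satisfies \AxBd\ and $\Sigma_f$ is nowhere dense.
Then every finite subgroup of $\pi_0\Stabf$ is the image of a compact subgroup $H\subset\Stabf$ such that $H\cap\StabIdf$ is trivial or a circle action.
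If $\chi(M)<0$, then $H$ maps isomorphically onto the given subgroup, and $\pi_0\StabAf$ is torsion free.
\end{theorem}

The idea of the proofs is as follows.
Choose $F$ locally to be divergence free.
Then the vector field $\alpha F$ does not depend on this choice.
We show that it \emph{always} extends smoothly over the singular set, although neither $\alpha$ nor $F$ need do so.
The diffeomorphism $h$ is recovered from $\alpha F$ by the differential equation of J.~Moser \cite{Mo}.
Shift functions, their linear contraction, and the description of the kernel of the shift map, which we adapt in \S\ref{sect:dense}, are due to Maksymenko \cite{M03,M11}.

\subsection{Structure of the paper}
In \S\ref{sect:flux} we define the vector field just mentioned, the flux of an isotopy, and derive the identities it satisfies.
Its smoothness is proved in \S\ref{sect:smooth}.
In \S\ref{sect:dense} we treat foliations on dense open sets and obtain Theorem~\ref{th:flows}.
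\S\ref{sect:components} contains the proof of Theorem~\ref{th:nielsen} and the example.
Theorem~\ref{th:main} is proved in \S\ref{sect:proof}.

\section{Flux of a leaf preserving isotopy}\label{sect:flux}
In \S\S\ref{sect:flux}--\ref{sect:dense}, $M$ is a compact connected manifold of dimension $n\geq1$, $R\subset\Int M$ is an open set, and $\Delta$ is a smooth one-dimensional foliation of $R$.
Nothing is assumed about the behaviour of $\Delta$ near the frontier of $R$.
Let $\Diff(\Delta)$ be the group of diffeomorphisms of $M$ that map each leaf onto itself.

Fix a smooth positive density $\mu$ on $M$.
It defines the divergence of vector fields and the Jacobian $J_h$ of a diffeomorphism, $h^*\mu=J_h\mu$.
For a vector field $V$ put
$$h^\sharp V=J_h\cdot (Dh)^{-1}(V\circ h).$$

By a \emph{family} we mean a continuous map $p\mapsto h_p$ of a closed disk $D^m$, $m\geq1$, to $\Diff(\Delta)$ which sends a base point $p_0\in\partial D^m$ to $\id_M$.
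A \emph{path} is a family with $D^1=[0,1]$ and $p_0=0$.
No differentiability in $p$ is required.

\subsection{Strips}
Let $(s,w)$ be coordinates in $\RRR\times\RRR^{n-1}$.
A \emph{strip} is a local diffeomorphism $\Psi:\Omega\to R$, defined on an open set $\Omega\subset\RRR\times\RRR^{n-1}$, such that
\begin{itemize}
\item each non-empty slice $\Omega_w=\Omega\cap(\RRR\times\{w\})$ is an interval, which $\Psi$ maps onto a leaf as a covering;
\item $\Psi^*\mu=|ds\,dw|$.
\end{itemize}
Every point of $R$ lies in the image of a strip.
Indeed, on the double covering of $R$ that orients $\Delta$, take a complete nowhere zero vector field tangent to the leaves.
Applying its flow to a small transversal disk $W$ gives a local diffeomorphism $\RRR\times W\to R$ with the first property.
If it pulls $\mu$ back to $\rho(r,w)|dr\,dw|$, pass to the coordinate $s=\int_0^r\rho(r',w)\,dr'$.

Let $(h_p)$ be a family.
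A leaf meets a flow box in countably many plaques, so for $x\in R$ the map $p\mapsto h_p(x)$ is continuous into the leaf of $x$ with its manifold topology.
Therefore the family lifts uniquely to each slice, starting from the identity.
We get maps
$$
\tilde h_p(s,w)=(s+\alpha_p(s,w),\,w),\qquad \Psi\circ\tilde h_p=h_p\circ\Psi,\qquad \alpha_{p_0}=0 .
$$
Since $D^m$ is compact, the lift at a given point of $\Omega$ extends continuously to nearby points through the local diffeomorphism $\Psi$.
By uniqueness of lifts, $\tilde h_p$ is thus locally $\Psi^{-1}\circ h_p\circ\Psi$.
So $\alpha_p$ is smooth and its derivatives are continuous in $(p,s,w)$, cf.\ \cite[Th.~25]{M03}.
On each slice $\tilde h_p$ is an increasing diffeomorphism.

A local transition map between two strips has the form $(s,w)\mapsto(a(s,w),b(w))$ and preserves the Lebesgue measure, so $a$ is affine in $s$.
Hence any isomorphism between two slices covering the same leaf is affine.
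It also conjugates the lifts, and so it matches the vector fields $\alpha_p\partial_s$.
Consequently there is a unique smooth vector field $V_p$ on $R$ such that
$$\Psi^*V_p=\alpha_p\,\partial_s$$
for every strip.
We call $V_p$ the \emph{flux} of the family at $p$.
It can be computed along any path from $p_0$ to $p$ in $D^m$.

\begin{remark}
If a path is generated by a time-dependent vector field $X_t$, then $V_1=\int_0^1h_t^\sharp X_t\,dt$.
For oriented $M$ this says that $\iota_{V_1}\mu=\int_0^1h_t^*(\iota_{X_t}\mu)\,dt$, which is the usual flux form, see \cite{Ba}.
In that case $V_1$ is evidently smooth on $M$.
The difficulty addressed in \S\ref{sect:smooth} is that our paths are only continuous, and there is no a priori way to smooth them inside $\Diff(\Delta)$.
\end{remark}

\subsection{Moser's equation}
Let $W$ be a vector field, $\delta>-1$ a function, and $\sigma,\tau\in[0,1]$.
Denote by $\Gamma_{\sigma,\tau}[W,\delta](x)$ the value at time $\sigma$ of the solution of
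\begin{equation}\label{eq:moser}
\frac{d\gamma}{d\sigma}=-\frac{W(\gamma)}{1+\sigma\,\delta(\gamma)},\qquad \gamma|_{\sigma=\tau}=x .
\end{equation}
For a path $(h_t)$ put
$$\delta_t=J_{h_t}-1,\qquad I_x=\{h_t(x)\mid t\in[0,1]\}.$$

\begin{lemma}\label{lm:identities}
Let $(h_t)$ be a path with flux $(V_t)$.
Then the following statements hold on $R$.
\begin{enumerate}
\item[\rm(1)] $\dv V_t=\delta_t$.
\item[\rm(2)] The solution $\Gamma_{\sigma,\tau}[V_t,\delta_t](x)$ exists in $R$ for all $\sigma,\tau\in[0,1]$, and it lies in $I_x$ if $\sigma\leq\tau$.
Moreover,
\begin{equation}\label{eq:first}
\Gamma_{0,1}[V_t,\delta_t]=h_t .
\end{equation}
\item[\rm(3)] For all $t,r\in[0,1]$,
\begin{equation}\label{eq:second}
h_r^\sharp V_t=V_t+\Bigl(\int_0^1\delta_t\circ\Gamma_{0,\tau}[V_r,\delta_r]\,d\tau\Bigr)V_r .
\end{equation}
\item[\rm(4)] If $(k_t)$ is another path, with flux $(U_t)$, then the path $(h_t)$ followed by $(k_t\circ h_1)$ has final flux $V_1+h_1^\sharp U_1$.
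\end{enumerate}
\end{lemma}
\begin{proof}
We work in a strip and omit $w$.
There $\delta_t=\partial_s\alpha_t$, which is (1).

(2) The map $g_\sigma(s)=s+\sigma\alpha_t(s)$ is a convex combination of two increasing diffeomorphisms of the slice, so it is one too.
The function $\gamma(\sigma)=g_\sigma^{-1}(g_\tau(s))$ satisfies $\gamma+\sigma\alpha_t(\gamma)=\mathrm{const}$, and differentiation gives \eqref{eq:moser}.
Thus $\Gamma_{0,\tau}$ lifts to $g_\tau$, which proves \eqref{eq:first}.
Zeros of $\alpha_t$ are stationary solutions, so $\gamma$ is monotone.
For $\sigma\leq\tau$ it therefore lies between $s$ and $\tilde h_t(s)$.
Every such point equals $\tilde h_r(s)$ for some $r$, by the intermediate value theorem.

(3), (4) For any function $\beta$ we have $\tilde h_r^\sharp(\beta\,\partial_s)=(\beta\circ\tilde h_r)\,\partial_s$.
This gives (4), and it turns \eqref{eq:second} into the identity
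\[
\alpha_t(s+\alpha_r(s))=\alpha_t(s)+\alpha_r(s)\int_0^1(\partial_s\alpha_t)(s+\tau\alpha_r(s))\,d\tau .\qedhere
\]
\end{proof}

\section{Smoothness of the flux}\label{sect:smooth}
This section is devoted to the following statement.

\begin{theorem}\label{th:smooth}
Let $(h_p)$ be a family in $\Diff(\Delta)$.
Then the fluxes $V_p$ extend to smooth vector fields on $M$ which depend continuously on $p$ in the $C^\infty$ topology.
The extension can be chosen to be zero whenever $V_p=0$.
\end{theorem}

The proof uses only Lemma~\ref{lm:identities}.
Suppose a path stays close to the identity.
Then \eqref{eq:second} says that the jet of $V_t$ is nearly constant along $I_x$, while \eqref{eq:first} says that an average of this jet over $I_x$ is nearly the jet of $h_t-\id$ at $x$.
Neither relation loses derivatives of $V_t$, and both involve $V_t$ only along the compact set $I_x\subset R$.
This gives estimates that do not depend on the foliation.

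\subsection{Notation}
For a map $\phi$ defined near $y\in\RRR^n$, let $[\phi]_{j,y}$ be the collection of its partial derivatives of orders $0,\dots,j$ at $y$.
Let $|\phi|_{j,y}$ be the maximum norm of this collection, and $\|\phi\|_j=\sup_y|\phi|_{j,y}$.
The Taylor polynomial of degree $k$ at $x$ is denoted by $T^k_x\phi$.
We use Whitney's extension theorem in the following uniform form \cite[Ch.~VI, Th.~4]{St}.
\begin{enumerate}
\item[(W)] \emph{Let $\phi$ be smooth near a set $S\subset\RRR^n$.
Suppose that $|\phi|_{k,x}\leq L$ and $|\partial^\nu(\phi-T^k_x\phi)(y)|\leq L|x-y|^{k+1-|\nu|}$ for all $x,y\in S$ and $|\nu|\leq k$.
Then there is a $C^k$ map $\phi'$ on $\RRR^n$ with the same $k$-jet as $\phi$ at each point of $S$ and with $\|\phi'\|_k\leq CL$, where $C$ does not depend on $S$ or $\phi$.}
\end{enumerate}
The set $S$ need not be closed, since the hypotheses extend the jets to its closure.

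Fix a chart at a point of $M$.
In it take concentric open balls $B\subset B'$ of radii $1/2$ and $1$ (half-balls at a boundary point), with $\overline{B'}$ inside the chart.
For a path $(h_t)$ close to the identity write in this chart
$$u_t=h_t-\id,\qquad A_t=J_{h_t}(Dh_t)^{-1}.$$
Call the path \emph{$(N,\eps)$-small} if for each $t$ the maps $u_t$, $\delta_t$ and $A_t-1$ extend from $B'$ to $\RRR^n$ with $\|\cdot\|_N\leq\eps$.
We keep the same letters for the extensions, and write $h_t=\id+u_t$ on $\RRR^n$.
Given $N$ and $\eps$, all paths in a suitable neighbourhood of $\id_M$ are $(N,\eps)$-small.
We always take $\eps$ so small that $I_y\subset B'$ for $y\in B$.

For an arbitrary collection $(W_t)_{t\in[0,1]}$ of bounded $C^1$ vector fields on $\RRR^n$, define its \emph{defects} in \eqref{eq:first} and \eqref{eq:second} by
\begin{align*}
P_t&=\Gamma_{0,1}[W_t,\delta_t]-h_t,\\
Q_{t,r}&=A_r\,(W_t\circ h_r)-W_t-c_{t,r}[W]\,W_r,
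\end{align*}
where $c_{t,r}[W]=\int_0^1\delta_t\circ\Gamma_{0,\tau}[W_r,\delta_r]\,d\tau$.

\begin{lemma}\label{lm:stability}
For each $j\geq0$ there is $\eta_j>0$, depending only on $j$ and $n$, with the following property.
Let $(h_t)$ be a $(j+1,\eta_j)$-small path and let $y\in R\cap B$.
Suppose that $|V_t|_{j,z}\leq\eta_j$ for all $t$ and all $z\in I_y$.
Then for any $C^{j+1}$ vector fields $W_t$ with $\|W_t\|_{j+1}\leq\eta_j$ the numbers
$$
e=\sup_{t}\,\sup_{z\in I_y}|V_t-W_t|_{j,z},\qquad
d=\sup_{t,r}\,\max\bigl(|P_t|_{j,y},\,|Q_{t,r}|_{j,y}\bigr)
$$
satisfy $e\leq6d$.
\end{lemma}
\begin{proof}
We drop the index $j$ from $[\,\cdot\,]_{j,y}$, $|\cdot|_{j,y}$ and $\eta_j$.
All constants, including those in $O(\cdot)$, depend only on $j$ and $n$.
If $|\gamma-\id|_y\leq1$ and $|\gamma'-\id|_y\leq1$, the chain rule gives
\begin{align}
\bigl|[\phi\circ\gamma]_y-[\phi]_{\gamma(y)}\bigr|&\leq C\,|\phi|_{\gamma(y)}\,|\gamma-\id|_y,\label{eq:chain1}\\
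|\phi\circ\gamma-\phi\circ\gamma'|_y&\leq C\,\|\phi\|_{j+1}\,|\gamma-\gamma'|_y.\label{eq:chain2}
\end{align}
Put $Y_t=V_t-W_t$, and note that $e\leq2\eta$ is finite.

\emph{Comparison of solutions.}
Fix $t$ and $\tau$.
For $0\leq\sigma\leq\tau$ put
$$
b_\sigma=(1+\sigma\delta_t)^{-1},\qquad
\gamma_\sigma=\Gamma_{\sigma,\tau}[V_t,\delta_t],\qquad
\gamma'_\sigma=\Gamma_{\sigma,\tau}[W_t,\delta_t].
$$
Then $\|b_\sigma-1\|_{j+1}\leq C\eta$, and $\gamma_\sigma(y)\in I_y$ by Lemma~\ref{lm:identities}(2).
Near $y$ we have
$$\gamma_\sigma=\id+\int_\sigma^\tau(b_\rho V_t)\circ\gamma_\rho\,d\rho .$$
By \eqref{eq:chain1}, the jet of the integrand at $y$ is $O(\eta)$ as long as $|\gamma_\rho-\id|_y\leq1$.
For small $\eta$ it follows that $|\gamma_\sigma-\id|_y\leq C\eta$ for all $\sigma\leq\tau$.
The same holds for $\gamma'_\sigma$.
Subtracting the two integral equations, we get
\begin{equation}\label{eq:difference}
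\gamma_\sigma-\gamma'_\sigma=\int_\sigma^\tau(b_\rho Y_t)\circ\gamma_\rho\,d\rho
+\int_\sigma^\tau\bigl((b_\rho W_t)\circ\gamma_\rho-(b_\rho W_t)\circ\gamma'_\rho\bigr)\,d\rho .
\end{equation}
By \eqref{eq:chain1} the jet of the first integral at $y$ is $O(e)$.
By \eqref{eq:chain2} the jet of the second is at most $C\eta\sup_\rho|\gamma_\rho-\gamma'_\rho|_y$.
For small $\eta$ we conclude that
\begin{equation}\label{eq:gronwall}
|\gamma_\sigma-\gamma'_\sigma|_y\leq Ce .
\end{equation}

\emph{The average.}
Take $\sigma=0$ and $\tau=1$ in \eqref{eq:difference}.
The left-hand side is $-P_t$ by \eqref{eq:first}, and the jet of the second integral is $O(\eta e)$ by \eqref{eq:gronwall}.
Applying \eqref{eq:chain1} to the first integral, we obtain
\begin{equation}\label{eq:average}
\int_0^1[Y_t]_{\gamma_\rho(y)}\,d\rho=-[P_t]_y+O(\eta e).
\end{equation}

\emph{The oscillation.}
Subtracting the definition of $Q_{t,r}$ from \eqref{eq:second} gives
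$$
A_r\,(Y_t\circ h_r)-Y_t=-Q_{t,r}+c_{t,r}[V]\,Y_r+\bigl(c_{t,r}[V]-c_{t,r}[W]\bigr)W_r .
$$
Here $|c_{t,r}[V]|_y\leq C\eta$ by \eqref{eq:chain1}, and $|c_{t,r}[V]-c_{t,r}[W]|_y\leq C\eta e$ by \eqref{eq:chain2} and \eqref{eq:gronwall}.
Applying \eqref{eq:chain1} to the left-hand side, we obtain
\begin{equation}\label{eq:oscillation}
[Y_t]_{h_r(y)}-[Y_t]_y=-[Q_{t,r}]_y+O(\eta e).
\end{equation}

By \eqref{eq:oscillation}, any two values of $z\mapsto[Y_t]_z$ on $I_y$ differ by at most $2d+C\eta e$.
By \eqref{eq:average}, some average of these values has norm at most $d+C\eta e$.
Hence $e\leq3d+C\eta e$, and it suffices to take $\eta$ with $C\eta\leq1/2$.
\end{proof}

\begin{corollary}\label{cor:bound}
If a path is $(j+1,\eps)$-small with $\eps\leq\eta_j/7$, then $|V_t|_{j,z}\leq6\eps$ for all $t$, all $y\in R\cap B$ and all $z\in I_y$.
\end{corollary}
\begin{proof}
Fix $y$ and put $e(T)=\max_{t,r\leq T}|V_t|_{j,h_r(y)}$.
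This function is continuous, and $e(0)=0$.
The defects of $W_t=0$ are $P_t=-u_t$ and $Q_{t,r}=0$.
So Lemma~\ref{lm:stability}, applied to the restriction of the path to $[0,T]$, shows that $e(T)\leq\eta_j$ implies $e(T)\leq6\eps<\eta_j$.
By continuity $e(1)\leq6\eps$.
\end{proof}

Bounds for derivatives on an irregular open set do not yet give an extension.
To compare the jets at different points we use Lemma~\ref{lm:stability} a second time.

\begin{lemma}\label{lm:whitney}
For each $k$ there are $\eps,L>0$ such that for every $(k+3,\eps)$-small path the field $V_1|_{R\cap B}$ has a $C^k$ extension to $\RRR^n$ of norm at most $L$.
\end{lemma}
\begin{proof}
All constants now depend only on $k$ and $n$.
By Corollary~\ref{cor:bound}, for small $\eps$ we have $|V_t|_{k+2,z}\leq6\eps$ on every $I_x$ with $x\in R\cap B$.

Fix such a point $x$, and let $\ell$ be the tangent line to the leaf at $x$.
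The tangent line at $h_r(x)$ is $Dh_r(x)\ell$, and for small $\eps$ it makes an angle less than $\pi/3$ with $\ell$.
Thus $I_x$ is a point or an arc that projects injectively to $\ell$, and the length of each subarc is at most twice the distance between its ends.
Integrating along subarcs, by downward induction on $|\nu|$, we get
$$
|\partial^\nu(V_t-T^{k+1}_zV_t)(z')|\leq C\eps\,|z-z'|^{k+2-|\nu|},\qquad z,z'\in I_x,\quad |\nu|\leq k+1 .
$$
By (W) there are $C^{k+1}$ vector fields $W_t$ on $\RRR^n$, with $\|W_t\|_{k+1}\leq C\eps$, which have the same $(k+1)$-jets as $V_t$ along $I_x$.

The defects $P_t$, $Q_{t,r}$ of these fields are bounded by a constant in the norm $\|\cdot\|_{k+1}$.
Their $k$-jets at $x$ vanish.
Indeed, these jets depend only on the $k$-jets of the fields at the points $h_r(x)$ and along the solutions of \eqref{eq:moser} issuing from $x$ with $\sigma\leq\tau$.
All these points lie in $I_x$, and the defects of $(V_t)$ are zero.
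By Taylor's formula, for $y\in R\cap B$ and $j\leq k$,
$$|P_t|_{j,y}+|Q_{t,r}|_{j,y}\leq C|x-y|^{k+1-j}.$$
If $\eps$ is small enough, Lemma~\ref{lm:stability} applies at $y$ for each $j\leq k$.
It gives $|V_1-W_1|_{j,y}\leq C|x-y|^{k+1-j}$.
Since $T^k_xV_1=T^k_xW_1$, Taylor's formula for $W_1$ now yields
$$
|\partial^\nu(V_1-T^k_xV_1)(y)|\leq C|x-y|^{k+1-|\nu|},\qquad |\nu|\leq k .
$$
The points $x,y\in R\cap B$ were arbitrary, so (W) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:smooth}}
Fix $k$.
Cover $M$ by finitely many balls $B$ and use a partition of unity.
Lemma~\ref{lm:whitney} then provides a neighbourhood $\mathcal U$ of $\id_M$ such that the fluxes of all paths in $\mathcal U\cap\Diff(\Delta)$ have $C^k$ extensions to $M$ with uniformly bounded norms.

Divide the segment from $p_0$ to $p$ into $l$ equal parts by points $p_0,p_1,\dots,p_l=p$.
For a large $l$, independent of $p$, each path $q\mapsto h_q\circ h_{p_i}^{-1}$, $q\in[p_i,p_{i+1}]$, lies in $\mathcal U$.
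If $U_i$ is its final flux, then $V_p=\sum_i h_{p_i}^\sharp U_i$ by Lemma~\ref{lm:identities}(4).
Hence the fields $V_p$ have $C^k$ extensions to $M$ whose norms are bounded uniformly in $p$.

This holds for every $k$, and the jets of the extensions on $\overline R$ are determined by $V_p$.
By the $C^\infty$ case of Whitney's theorem \cite{Wh}, each $V_p$ has a smooth extension.
Thus $V_p$ belongs to the Fr\'echet space $\mathcal E$ of smooth vector fields on $M$ modulo those vanishing on $R$.
The $k$-th norm in $\mathcal E$ is the infimum of the $C^k$ norms of smooth extensions.
It is also the infimum over all $C^k$ extensions, because a $C^k$ field with zero $k$-jet on $\overline R$ is a $C^k$ limit of smooth fields vanishing near $\overline R$, see \cite[Ch.~I]{Ma}.

Let $q_i\to q$ in $D^m$, and choose extensions of $V_{q_i}$ that are bounded in $C^{k+1}$.
Every subsequence of them has a further subsequence converging in $C^k$.
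The limit extends $V_q$, since the flux is continuous in the parameter at each point of $R$.
Therefore $p\mapsto V_p$ is continuous into $\mathcal E$.

Finally, a continuous linear surjection of Fr\'echet spaces has a continuous section sending $0$ to $0$, by the theorem of Bartle, Graves and Michael \cite[Ch.~II, \S7]{BP}.
Composing with such a section over $\mathcal E$ gives the required extensions.
\qed

\section{Foliations on dense open sets}\label{sect:dense}
Suppose now that $R$ is dense in $M$.
Let $X\subset M$ be any subset, and let $G=\Diff(\Delta,X)$ be the group of all $h\in\Diff(\Delta)$ fixed on $X$.

Denote by $\XX$ the set of smooth vector fields on $M$ which are tangent to $\partial M$ and whose flows lie in $G$.
The last condition means that the field is tangent to $\Delta$, vanishes on $X$, and its flow preserves the closed set $M\setminus R$.
By the product formula for the flow of a sum, $\XX$ is a linear space.
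Consider the convex set $\CC$ and the continuous map $E:\CC\to\Diff(M)$ given by
$$
\CC=\{V\in\XX\mid\dv V>-1\},\qquad E(V)=\Gamma_{0,1}[V,\dv V].
$$
Solutions of \eqref{eq:moser} stay in orbits of $V$, and $E(0)=\id_M$.
So $E(\CC)\subset G_{\id}$.

\begin{theorem}\label{th:dense}
{\rm(1)} For every family $(h_p)$ in $G$ there is a unique continuous map $p\mapsto V_p$ into $\CC$ such that $V_{p_0}=0$ and $h_p=E(V_p)$.
In particular, $G_{\id}=E(\CC)$.

{\rm(2)} If $G$ contains an effective circle action, then the inclusion $S^1\subset G_{\id}$ is a weak homotopy equivalence.
Otherwise $G_{\id}$ is weakly contractible.

{\rm(3)} The group $G_{\id}$ is homotopy equivalent to a circle or a point if and only if it is locally path connected.
\end{theorem}
\begin{proof}
Let $V\in\CC$, and write $\Psi^*V=\alpha\,\partial_s$ in a strip.
Solutions of \eqref{eq:moser} with $W=V$ and $\delta=\dv V$ lift to the strip, and $\gamma+\sigma\alpha(\gamma)$ is constant along the lifts.
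Therefore
\begin{equation}\label{eq:lift}
E(V)\ \text{ lifts to the map }\ (s,w)\mapsto(s+\alpha(s,w),\,w).
\end{equation}

(1) By \eqref{eq:lift}, $V_p$ must be the flux of the family on $R$, which proves uniqueness.
For existence, extend the fluxes to $M$ by Theorem~\ref{th:smooth}.
Fix $p$, restrict the family to the segment from $p_0$ to $p$, and put $V=V_p$.
By Lemma~\ref{lm:identities}(1) and density, $\dv V=J_{h_p}-1>-1$ on $M$.

For $x\in R$ the curve $\sigma\mapsto\Gamma_{\sigma,1/2}[V,\dv V](x)$ stays in $R$.
It runs along the orbit of $V$, with a time factor $(1+\sigma\dv V)^{-1}$ bounded below by some $c>0$.
Thus all orbits of $V|_R$ are defined for times $|t|\leq c/2$, and so $V|_R$ is complete.
It follows that $V$ is tangent to $\partial M$, for otherwise the orbit of some point of the dense set $R$ would reach $\partial M$.
It also follows that the flow of $V$ lies in $\Diff(\Delta)$.

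Let $z\in X$, and take points $x_i\in R$ converging to $z$.
The sets $I_{x_i}$ shrink to $z$, so $\Gamma_{0,\tau}[V,\dv V](z)=z$ for all $\tau$ by Lemma~\ref{lm:identities}(2).
Differentiating at $\tau=0$ gives $V(z)=0$.
Hence $V\in\CC$, and $E(V)=h_p$ by \eqref{eq:first} and density.

(2) Let $\XX_0\subset\XX$ be the subspace of divergence free fields.
For $U\in\XX_0$ the map $E(U)$ is the time-one map of $U$, and in a strip $U$ is constant along slices.
So \eqref{eq:lift} gives
\begin{equation}\label{eq:rules}
J_{E(V)}=1+\dv V,\qquad E(V+U)=E(U)\circ E(V)
\end{equation}
for $V\in\CC$ and $U\in\XX_0$.
Hence $\Lambda=E^{-1}(\id_M)$ is the group of all $U\in\XX_0$ whose time-one map is the identity, and the fibers of $E$ are cosets of $\Lambda$.

Suppose $\Lambda\neq0$.
Dividing a non-zero element by a suitable integer, we get $U_0\in\Lambda$ generating an effective circle action.
We claim that $\Lambda=\ZZZ U_0$ for any such $U_0$.
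Let $U\in\Lambda$, and take a non-empty connected open subset of $R$ on which $U_0\neq0$.
There $U=cU_0$ for a continuous function $c$.
Both fields are constant along slices, so $U=c(x)U_0$ on the whole leaf of $x$.
This leaf is an orbit of $U_0$ of period $1/l$ for an integer $l$, whence $c(x)\in\frac1l\ZZZ$.
Thus $c$ takes only rational values, and is a constant $a/b$.
The field $bU-aU_0\in\Lambda$ generates a circle action which is trivial on an open set, and therefore on the connected manifold $M$.
So $U=cU_0$ everywhere, and $c\in\ZZZ$ by effectiveness.

In particular, $\Lambda$ is discrete.
By (1), a map $(D^m,\partial D^m)\to(G,\id_M)$ lifts to a map $(D^m,\partial D^m,p_0)\to(\CC,\Lambda,0)$, and so does a homotopy of such maps.
Since $\CC$ is convex, we get $\pi_mG=0$ for $m\geq2$, and the final flux of a loop gives a bijection $\pi_1G\to\Lambda$.
This bijection is a homomorphism by Lemma~\ref{lm:identities}(4).

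If $G$ contains no effective circle action, then $\Lambda=0$.
If it contains one, we may choose $\mu$ invariant under it.
Its generating vector field then generates $\Lambda$, and is the final flux of the loop given by the action.

(3) The map $E$ induces a continuous bijection $\CC/\Lambda\to G_{\id}$.
By (1), its inverse is continuous along every continuous curve.
If the metrizable space $G_{\id}$ is locally path connected, then every convergent sequence in it has a subsequence of the form $h(1/i)$ for a continuous map $h:[0,1]\to G_{\id}$.
So the inverse is continuous.
The space $\CC/\Lambda$ is a convex set, or the product of a convex set with a circle.

Conversely, let $G_{\id}$ be homotopy equivalent to a point or a circle.
Then some neighbourhood of $\id_M$ is contracted in $G_{\id}$ by a homotopy $H_t$.
The curves $t\mapsto H_t(\id_M)^{-1}\circ H_t(h)$ join $h$ to $\id_M$, and they are uniformly close to $\id_M$ when $h$ is.
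This implies local path connectedness.
\end{proof}

\subsection{Proof of Theorem~\ref{th:flows}}
Let $X$ be the set of zeros of $F$.
Foliate $\Int M\setminus X$ by the orbits of $F$.
Take a maximal collection of disjoint open coordinate balls contained in $X\cap\Int M$, and foliate them by parallel lines.
We obtain a foliation $\Delta$ of a dense open set, and $\Diff(F)\subset G=\Diff(\Delta,X)$.
Each $V\in\XX$ vanishes on $X$ and, by continuity, is parallel to $F$ on all of $M\setminus X$.
So $E(\CC)\subset\Diff(F)$, and $\DiffId(F)=G_{\id}$.

By Theorem~\ref{th:dense}(2), it remains to show that an effective circle action contained in $\Diff(F)$ has the same orbits as $F$.
For this it suffices that the action fix no point $x$ with $F(x)\neq0$.
Near such a point all orbits of the action would lie in plaques of a flow box, and so would be points.
This is impossible for an effective action.
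\qed

\begin{remark}\label{rem:maps}
Let $f:M\to N$ be a smooth map with $\dim N=\dim M-1$ and with nowhere dense critical set.
Let $\Delta$ be the foliation of $\Int M\setminus\Sigma_f$ by the components of the fibers.
Then $\StabIdf=\DiffId(\Delta)$.
Thus Theorem~\ref{th:dense} describes the stabilizers of all such maps, relative to any subset $X$ and without boundary conditions.
\end{remark}

\section{Path components of stabilizers}\label{sect:components}
From now on $M$ is again a surface.

\subsection{Proof of Theorem~\ref{th:nielsen}}
We apply \S\ref{sect:dense} as in Remark~\ref{rem:maps}, with $X=\varnothing$.
Then $\XX=\{V\mid df(V)=0\}$.
Consider the linear space of densities $\mathcal B=\{L_V\mu\mid V\in\XX\}$.
Since $L_V(\rho\mu)=L_{\rho V}\mu$ for every function $\rho$, this space does not depend on $\mu$.
By Theorem~\ref{th:dense}(1) and \eqref{eq:rules}, \emph{two positive densities lie in the same orbit of $\StabIdf$ if and only if their difference belongs to $\mathcal B$.}

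Let $Q\subset\pi_0\Stabf$ be a finite subgroup, and let $N\subset\Stabf$ be its preimage.
Choose representatives $g_1,\dots,g_l\in N$ of the elements of $Q$ and a positive density $\mu_0$, and take $\mu=\sum_ig_i^*\mu_0$.
Let $g\in N$.
Then $g_i\circ g=g_{\pi(i)}\circ k_i$ for a permutation $\pi$ and some $k_i\in\StabIdf$, so
$$g^*\mu-\mu=\sum_i\bigl(k_i^*g_{\pi(i)}^*\mu_0-g_{\pi(i)}^*\mu_0\bigr)\in\mathcal B .$$
Hence the path component of $g$ contains a diffeomorphism preserving $\mu$.

Thus the stabilizer $N_\mu$ of $\mu$ in $N$ maps onto $Q$.
By \eqref{eq:rules}, the kernel is $E(\XX_0)\cong\XX_0/\Lambda$.
The subgroup $T=E(\RRR\Lambda)$ is trivial or a circle action, and it is normal in $N_\mu$.
The quotient $N_\mu/T$ is an extension of the finite group $Q$ by the real vector space $\XX_0/\RRR\Lambda$, so it splits.
The preimage $H\subset N_\mu$ of a splitting is the required subgroup.

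If $\chi(M)<0$, then $M$ has no effective circle action, so $H\cong Q$.
If in addition $Q\subset\pi_0\StabAf$, then $H$ is a finite subgroup of $\DiffId(M)$.
It preserves a hyperbolic metric with geodesic boundary, and an isometry of such a metric which is homotopic to the identity is the identity.
So $Q$ is trivial.
\qed

\begin{example}\label{ex:wild}
Let $(r,\theta)$ be polar coordinates on the unit disk.
For $i\geq1$ put $r_i=2^{-i}$ and $A_i=\{|r-r_i|\leq r_i/8\}$.
Let $\rho_i(r)$ be a smooth function equal to $1$ on $A_i$ and supported in $\{|r-r_i|\leq r_i/4\}$, and put
$$g_i(r,\theta)=(r,\ \theta+2\pi\rho_i(r)/n_i).$$
We choose the integers $n_i>8$ growing so fast that $\|g_i-\id\|_i\leq2^{-i}$.
Then for every set $S$ of indices the product $g_S$ of all $g_i$, $i\in S$, is a diffeomorphism.

Foliate the punctured disk by star-shaped closed curves.
Outside the annuli $A_i$ take round circles.
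In $A_i$ take curves invariant under the rotation through $2\pi/n_i$, one of which is
$$\omega_i=\{r=r_i(1+n_i^{-1}\sin n_i\theta)\}.$$
Composing a submersion that has these fibers with a sufficiently flat increasing function, we get a smooth function $f$ whose only critical point is the origin.
Clearly $g_i\in\StabIdf$ and $g_S\in\StabAf$.

Let $(h_t)$ be a path in $\Stabf$ from the identity to a map equal to $g_i^{\pm1}$ on $A_i$.
It moves each point of $\omega_i$ over a full period of the sine.
So some $h_t$ takes an inflection point of $\omega_i$ to a point where the curvature has order $n_i/r_i$.
The $C^2$ norms of $h_t^{\pm1}$ therefore cannot be bounded independently of $i$.

For the same reason, $f$ is not invariant under an effective circle action.
Since $g_i\to\id$, the group $\StabIdf$ is not locally path connected.
By Theorem~\ref{th:dense}, it is \emph{weakly contractible but not contractible}.
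This group is also $\DiffId(F)$ for the Hamiltonian field $F$ of $f$.
Moreover, $g_S$ and $g_{S'}$ lie in different path components of $\Stabf$ when $S$ and $S'$ differ in infinitely many indices.
So $\pi_0\StabAf$ is uncountable.
\end{example}

\section{Proof of Theorem~\ref{th:main}}\label{sect:proof}
If $\Sigma_f$ is nowhere dense, the theorem is contained in Remark~\ref{rem:maps}.
In general we must also deal with the open sets on which $f$ is constant.

Put $R=\Int M\setminus\Sigma_f$ and $K=\overline R$.
Let $\Delta$ be the foliation of $R$ by the components of the level sets, so that $\StabIdf\subset\Diff(\Delta)$.
The set $K$ is non-empty and contains a neighbourhood of $\partial M$.
The map $f$ is constant on each component of $M\setminus K$, so an isotopy of $\id_M$ fixed on $K$ preserves $f$.
Compact leaves of $\Delta$ will be called \emph{closed}.
They are two-sided, and by Sard's theorem their union is dense in $K$.

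\begin{proposition}\label{pr:zero-flux}
Let $h:(D^m,\partial D^m)\to(\Stabf,\id_M)$ be a family whose flux vanishes for all $p\in\partial D^m$.
Then $h$ is null-homotopic relative to $\partial D^m$.
\end{proposition}
\begin{proof}
We deform $h$ in three steps.

First, extend the fluxes $V_p$ to $M$ by Theorem~\ref{th:smooth}.
The function $df(V_p)$ vanishes on $K$ and on $\Sigma_f$, hence everywhere.
By \AxBd, $V_p$ is tangent to $\partial M$.
Therefore
$$g_{p,\tau}=\Gamma_{0,\tau}[V_p,J_{h_p}-1]$$
is defined on $M$ and belongs to $\Stabf$.
It is the identity if $\tau=0$ or $p\in\partial D^m$, and $g_{p,1}=h_p$ on $K$ by \eqref{eq:first}.
After the homotopy $g_{p,\tau}^{-1}\circ h_p$ we may thus assume that all $h_p$ are fixed on $K$.

Second, $K$ is the closure of an open set, so now $h_p$ has the same jets as $\id_M$ along $K$.
Choose a Riemannian metric, and let $d$ be the distance to $K$.
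Near $K$ we can write $h_p=\exp\xi_p$, where $|\xi_p|\leq Cd^2$ and $|\nabla\xi_p|\leq Cd$ uniformly in $p$.
Let $\lambda:M\to[0,1]$ be a smooth function with $\lambda=1$ near $K$, $\lambda=0$ where $d\geq\eps$, and $|d\lambda|\leq C/\eps$.
The maps $c_{p,\tau}=\exp(\tau\lambda\xi_p)$ are $O(\eps)$-close to the identity in the $C^1$ norm.
For small $\eps$ they are diffeomorphisms fixed on $K$.
After the homotopy $c_{p,\tau}^{-1}\circ h_p$, all $h_p$ are fixed on a common neighbourhood of $K$.

Third, the $h_p$ are now supported in the interior of a compact subsurface $N\subset M\setminus K$.
Each component of $N$ has non-empty boundary.
Hence the group of diffeomorphisms of $N$ that agree with the identity to infinite order along $\partial N$ has contractible components \cite{Sm,ES,Gr}.
So $h$ contracts through diffeomorphisms fixed on $K$.
\end{proof}

If $m\geq2$, the hypothesis of Proposition~\ref{pr:zero-flux} always holds.
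Indeed, for $p\in\partial D^m$ the lift $\tilde h_p$ is a covering transformation of each slice, and $\partial D^m$ is connected.
Thus
\begin{equation}\label{eq:higher}
\pi_m\Stabf=0\qquad\text{for } m\geq2 .
\end{equation}

Let $(h_t)$ be a loop in $\Stabf$ based at $\id_M$.
Its \emph{degree} on an oriented closed leaf $\omega$ is the class in $\pi_1\omega=\ZZZ$ of the trace $t\mapsto h_t(x)$, where $x\in\omega$.
The final flux vanishes on $\omega$ if the degree is zero, and it has no zeros on $\omega$ otherwise.

\begin{lemma}\label{lm:degree}
If a loop has degree zero on one closed leaf, then it has degree zero on all of them and is null-homotopic in $\Stabf$.
\end{lemma}
\begin{proof}
Suppose the degree is zero on $\omega$, and let $\omega'$ be another closed leaf.
Cut $M$ along $\omega\cup\omega'$.
Some component $N$ of the result has copies of both leaves in its boundary.
The loop acts on $N$, and the traces of all points of $N$ are freely homotopic in $N$.
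So the trace on $\omega'$ is null-homotopic in $N$.
Since $N$ is not a disk, its boundary circles have infinite order in $\pi_1N$, and the degree on $\omega'$ is zero.
The final flux therefore vanishes on a dense subset of $R$, and Proposition~\ref{pr:zero-flux} applies.
\end{proof}

\begin{proposition}\label{pr:action}
If some loop $(h_t)$ in $\Stabf$ has non-zero degrees, then $f$ is invariant under an effective circle action.
\end{proposition}
\begin{proof}
Let $V$ be a smooth extension of the final flux.
As above, $df(V)=0$, so $V$ has a flow $\phi_t$ in $\Stabf$.
Since $J_{h_1}=1$, formula \eqref{eq:first} gives $\phi_1=\id$ on $K$.
Every closed leaf is an orbit of $\phi$.

\emph{Step 1: near each orbit $O\subset K\cap\Int M$ there is a circle action preserving $f$, equivalent to the standard rotation of a disk, a cylinder or a M\"obius band with central orbit $O$.}

Identify a neighbourhood of $O$ with its normal bundle.
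If $O$ is a point, put $\phi'=\phi$.
If $O$ is a circle, multiply $V$ near $O$ by a positive function so that its local flow $\phi'$ covers a rotation of $O$ of period $1/2$.
In both cases $\phi'_1=\id$ on $K$ near $O$.
In the second case this holds because $\phi'_1$ is increasing on each fiber, and the nearby points of $K$ are periodic for it.

Let $L_t$ be the linearization of $\phi'_t$ on the normal bundle.
Then $L_1=\id$, since $O\subset\overline R$.
Following Bochner, put
$$\psi=\int_0^1L_{-t}\circ\phi'_t\,dt .$$
This is a fiber preserving diffeomorphism near $O$, and $\psi\circ\phi'_t=L_t\circ\psi$ on $K$.
Hence $\psi^{-1}\circ L_t\circ\psi$ is a circle action near $O$, each orbit of which either is an orbit of $\phi$ or misses $K$.
So this action preserves $f$.
It is non-trivial, because closed leaves accumulate to $O$.
Dividing by its kernel, we get the required action.

\smallskip
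Call a compact connected subsurface \emph{round} if it is bounded by closed leaves and components of $\partial M$, and carries an effective circle action preserving $f$.

\emph{Step 2: every point of $M$ has a round neighbourhood.}

For points of $\partial M$ take a collar.
Let $O$ be an orbit as in Step~1.
Since closed leaves are dense in $K$, there are two possibilities:
\begin{enumerate}
\item[(i)] $O$ has arbitrarily small round neighbourhoods;
\item[(ii)] $O$ is a two-sided circle, closed leaves accumulate to it from one side, and an open collar on the other side misses $K$.
\end{enumerate}
In case (ii), $O$ lies in the closure of a component of $M\setminus K$.
So it suffices to find a round neighbourhood of $\overline U$ for each such component $U$.

The frontier of $U$ is a union of orbits of $\phi$.
The set $U$ is connected and meets no closed leaf.
Therefore all these orbits are of type (ii), and near each of them $U$ coincides with the one-sided collar.
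Hence $\overline U$ is a compact subsurface.
Adding thin invariant collars from Step~1, we get a neighbourhood $N$ of $\overline U$ bounded by closed leaves.

The loop $(h_t)$ acts on $N$.
The trace of a boundary point is central in $\pi_1N$, as is the trace of any loop of maps based at the identity.
It is also a non-zero power of a boundary circle.
Since $\pi_1N$ is free, $N$ is a disk, a cylinder or a M\"obius band.
By uniqueness of collars, there is a diffeomorphism of $N$ onto the standard model which takes the actions on the collars $N\setminus U$ to the standard rotation, up to direction.
The pull-back of this rotation preserves $f$, because $f$ is constant on $U$.

\smallskip
\emph{Step 3: gluing.}

Cover $M$ by the interiors of finitely many round neighbourhoods, and cut it along the closed leaves bounding them.
Each piece inherits an effective circle action $a_t$ preserving $f$.
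Such an action is free on closed leaves.
Indeed, suppose $a_t$ fixes a regular point of $f$.
Its differential there preserves $df$, the orientation and an invariant metric.
So it is the identity, and then $a_t=\id$.

Direct the action so that it agrees with the direction of $V$ on one closed leaf in the piece, and let $l>0$ be the degree of $(h_t)$ on that leaf.
Lemma~\ref{lm:degree}, applied to the piece and the loop $a_{-lt}\circ h_t$, shows that the directions agree on all closed leaves of the piece.

Near a cut choose coordinates $(\theta,y)\in\RRR/\ZZZ\times(-1,1)$ in which the leaves are $y=\mathrm{const}$, the cut is $y=0$, and $V$ is a positive multiple of $\partial_\theta$.
On both sides the actions are generated by $\kappa^{-1}\partial_\theta$, where $\kappa>0$ is smooth on each side and $\int_0^1\kappa\,d\theta=1$.
Replace $\kappa$ by $\lambda(y)+(1-\lambda(y))\kappa$, where $\lambda$ is a bump function with values in $[0,1]$ that equals $1$ near $0$.
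After doing this at every cut we obtain an effective circle action on $M$ preserving $f$.
\end{proof}

We can now finish the proof of Theorem~\ref{th:main}.
By Lemma~\ref{lm:degree}, the degree on a closed leaf is a monomorphism $\pi_1\Stabf\to\ZZZ$.
If $f$ is not invariant under an effective circle action, this monomorphism is zero by Proposition~\ref{pr:action}.
If $f$ is invariant under one, then the action is free on closed leaves, as shown in Step~3.
So it has degree $\pm1$ and generates $\pi_1\Stabf\cong\ZZZ$.
Together with \eqref{eq:higher}, this proves the theorem.
\qed

\begin{thebibliography}{99}

\bibitem{Ba}
A.~Banyaga, \emph{The structure of classical diffeomorphism groups}, Kluwer, Dordrecht, 1997.

\bibitem{BP}
C.~Bessaga and A.~Pe{\l}czy\'nski, \emph{Selected topics in infinite-dimensional topology}, PWN, Warsaw, 1975.

\bibitem{EE}
C.~J. Earle and J.~Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geometry \textbf{3} (1969), 19--43.

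\bibitem{ES}
C.~J. Earle and A.~Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geometry \textbf{4} (1970), 169--185.

\bibitem{Fe}
B.~Feshchenko, \emph{Homotopy type of stabilizers of smooth functions with non-isolated singularities on surfaces}, arXiv:2305.08255.

\bibitem{Gr}
A.~Gramain, \emph{Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 53--66.

\bibitem{Ku}
E.~A. Kudryavtseva, \emph{Topology of the spaces of Morse functions on surfaces}, arXiv:1104.4792.

\bibitem{KM}
I.~Kuznietsova and S.~Maksymenko, \emph{Deformational symmetries of smooth functions on non-orientable surfaces}, arXiv:2308.00577.

\bibitem{M03}
S.~Maksymenko, \emph{Smooth shifts along trajectories of flows}, Topology Appl. \textbf{130} (2003), 183--204.

\bibitem{M06}
S.~Maksymenko, \emph{Homotopy types of stabilizers and orbits of Morse functions on surfaces}, Ann. Global Anal. Geom. \textbf{29} (2006), 241--285.

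\bibitem{M08}
S.~Maksymenko, \emph{Functions with isolated singularities on surfaces}, arXiv:0806.4704.

\bibitem{M10}
S.~Maksymenko, \emph{Functions on surfaces and incompressible subsurfaces}, arXiv:1001.1346.

\bibitem{M11}
S.~Maksymenko, \emph{Local inverses of shift maps along orbits of flows}, Osaka J. Math. \textbf{48} (2011), arXiv:0806.1502.

\bibitem{M20}
S.~Maksymenko, \emph{Deformations of functions on surfaces by isotopic to the identity diffeomorphisms}, Topology Appl. \textbf{282} (2020), arXiv:1311.3347.

\bibitem{M21}
S.~Maksymenko, \emph{Deformations of functions on surfaces}, arXiv:2105.13416.

\bibitem{Ma}
B.~Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, London, 1966.

\bibitem{Mo}
J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{Sm}
S.~Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

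\bibitem{St}
E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, 1970.

\bibitem{Wh}
H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}
\end{document}
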